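\documentclass[11pt]{scrartcl}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem*{theoC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{quest}[lem]{Question}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cl}{Cl}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\df}[1]{\textbf{#1}}
\setlist[enumerate]{label=\upshape(\roman*)}
\numberwithin{equation}{section}

\title{Characterising the Fundamental Groups of Clique Convergent Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

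\begin{document}

\maketitle

\begin{abstract}
\noindent
Let $kG$ denote the intersection graph of the maximal complete subgraphs of a
graph $G$. One calls $G$ clique convergent if the sequence $G,kG,k^2G,\ldots$ is
eventually periodic, and clique divergent if it is not.

We determine the fundamental groups of the clique complexes of finite clique
convergent graphs: they are exactly the torsion-free Helly groups. This rests on
a structure theorem, by which every sufficiently high iterate of such a graph
retracts onto a clique-Helly graph with the same fundamental group. It follows
that there are manifolds in every dimension $d\ge3$ all of whose flag
triangulations are clique divergent, which addresses a question of Limbach and
Winter. We also show that a finite simply connected graph is clique divergent as
soon as one of its automorphisms moves every vertex by at least two. This covers
all centrally symmetric flag spheres of dimension at least two.
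\end{abstract}

\section{Introduction}

A \df{clique} of a graph $G$ is a maximal set of pairwise adjacent vertices, and
the \df{clique graph} $kG$ is the intersection graph of the cliques of $G$.
Iterating the operator $k$ produces the \df{clique dynamics} $G,kG,k^2G,\ldots$
of $G$. If two graphs in this sequence are isomorphic, then $G$ is \df{clique
convergent}; if not, it is \df{clique divergent}. The classical source of
convergence is a theorem of Escalante \cite{Esc}: a finite graph converges if it
is \df{clique-Helly}, that is, if pairwise intersecting cliques always have a
vertex in common. Divergence has mostly been established either by computing the
iterates explicitly or by comparison with special graphs, such as octahedra and
other joins \cite{Neu,LN,LNP06,LNP09}.

The subject of this article is the influence of topology on this dichotomy. The
topology of $G$ is that of its \df{clique complex} $\Cl(G)$, whose simplices are
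the complete subgraphs of $G$, and we abbreviate $\pi_1(\Cl(G))$ to $\pi_1(G)$.
The best studied case is that of a closed surface. Every closed surface is the
clique complex of a divergent graph \cite{LNP06}, and those of negative Euler
characteristic are also clique complexes of convergent graphs \cite{LNP03}.
Larri\'on, Neumann-Lara, and Piza\~na \cite{LNP02} conjectured that the remaining
closed surfaces are not. For triangulations of minimum degree $\delta\ge6$,
Limbach \& Winter \cite{LW}, building on Baumeister \& Limbach \cite{BL}, showed
that convergence can be read off from the universal cover. They then asked what
the topology of a manifold of higher dimension reveals about the clique dynamics
of its triangulations \cite[Question~5.2]{LW}.

The method of \cite{BL,LW} is an explicit description of $k^nG$, and nothing of
the kind is available in general. We therefore argue from the other end: we
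assume that the dynamics cycles and investigate the graphs on the cycle. They
need not be clique-Helly \cite{Esc}. Our first main result shows that each of
them nevertheless has a clique-Helly retract which carries its entire
fundamental group. Here and below, all graphs are connected.

\begin{theoA}[Structure theorem for clique convergent graphs]
Let $G$ be a finite clique convergent graph. For all sufficiently large $n$, the
graph $k^nG$ retracts onto a clique-Helly graph $R$ whose inclusion induces an
isomorphism $\pi_1(R)\to\pi_1(k^nG)$. In particular, $\pi_1(R)\cong\pi_1(G)$.
\end{theoA}

This links clique dynamics to geometric group theory. A graph is \df{Helly} if
every family of pairwise intersecting balls has a common vertex, and a group is
\df{Helly} if it acts on a locally finite Helly graph with finite vertex
stabilisers and finitely many vertex orbits. Helly groups were introduced by
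Chalopin, Chepoi, Genevois, Hirai, and Osajda \cite{CCGHO} as a combinatorial
model of non-positive curvature. They include all hyperbolic groups and all
groups acting geometrically on CAT(0) cube complexes.

\begin{theoB}[Characterisation theorem for fundamental groups]
A group is the fundamental group of a finite clique convergent graph if and only
if it is a torsion-free Helly group.
\end{theoB}

The ``only if'' direction is a criterion for divergence with no hypothesis on
degrees, neighbourhoods, or symmetries. It shows, for instance, that
\textit{every} flag triangulation of a lens space, of the Poincar\'e homology
sphere, or of a closed 3-manifold with Nil or Sol geometry is clique divergent
(Corollary~\ref{cor:manifolds}). For closed aspherical manifolds, Theorem~B
accounts for all obstructions to convergence that depend only on the homotopy
type (Corollary~\ref{cor:aspherical}). In the other direction, topology never
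forces convergence in dimension at least three
(Proposition~\ref{prop:subdivision}).

Theorem~B is silent about simply connected graphs, but Theorem~A is not. A
\df{coaffination} is an automorphism that sends every vertex to a vertex at
distance at least two.

\begin{theoC}[Divergence theorem for graphs with a coaffination]
A finite graph that has a finite fundamental group and a coaffination is clique
divergent.
\end{theoC}

In particular, the conjecture of \cite{LNP02} holds for all centrally symmetric
triangulations of the sphere, and so does its analogue in every higher
dimension. Theorem~C contains the divergence of the octahedra \cite{Esc,Neu}, of
the icosahedron \cite{Piz}, and of the joins in the connected summand theorem and
the three summands theorem of \cite{LNP09}, although it does not reproduce the
information on growth obtained there. Cycles of length at least four show that
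the hypothesis on the fundamental group cannot be dropped.

Three earlier results are close to ours in spirit. Bandelt \& Prisner \cite{BP}
studied the clique operator on finite Helly graphs. In \cite{CCGHO}, 7-systolic
groups are shown to be Helly by passing to a clique graph; this is an instance of
Theorem~B in which an iterate is itself clique-Helly. Finally, Hazan \&
Neumann-Lara \cite{HN} derived a fixed point theorem from the assumption that
some iterate is a single vertex, and the proof of Theorem~C can be read as a
fixed point theorem under a weaker assumption.

We do not settle the conjecture of \cite{LNP02} for spheres without a
coaffination. This is discussed in Section~\ref{sec:conclusion}.

\subsection{Structure of the Paper}

Section~\ref{sec:background} fixes the notation and states the results that we
take from the literature.

In Section~\ref{sec:A}, we prove Theorem~A. The retraction is an idempotent power
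of a self-map, which we obtain by following the dynamics once around its cycle.

In Section~\ref{sec:B}, we pass to universal covers and prove Theorem~B. In
Section~\ref{sec:C}, we show that the retraction almost commutes with a given
automorphism and deduce Theorem~C.

Section~\ref{sec:manifolds} contains the consequences for manifolds, and
Section~\ref{sec:conclusion} collects open questions. Appendix~\ref{app} supplies
the subdivision of Helly graphs that is needed in Section~\ref{sec:B}.

\section{Notation and Background}\label{sec:background}

\subsection{Basic Notation}

Graphs are simple, non-empty, connected, and locally finite. We write $u\simeq v$
if the vertices $u$ and $v$ are adjacent or equal, and $B(v,r)$ for the ball of
radius $r\in\N_0=\{0,1,2,\ldots\}$ around $v$. A set of vertices is \df{complete}
if $u\simeq v$ for all its elements $u,v$. By maximality, a vertex $v$ belongs to
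a clique $Q$ whenever $v\simeq u$ for all $u\in Q$.

A \df{graph map} $f\colon G\to H$ is a map between the vertex sets such that
$u\simeq v$ implies $f(u)\simeq f(v)$. It does not increase distances, and it
induces a simplicial map $\Cl(G)\to\Cl(H)$. A \df{retraction} of $G$ onto an
induced subgraph $R$ is a graph map $G\to R$ that fixes every vertex of $R$.

A simplicial complex is \df{flag} if it is the clique complex of its 1-skeleton,
and we identify it with that graph. The \df{octahedron} $O_m$ is the complement
of a perfect matching on $2m$ vertices. We use the following two classical facts.

\begin{theo}\label{thm:classical}
Let $G$ be a finite graph.
\begin{enumerate}
\item If $G$ is clique-Helly, then it is clique convergent \textup{\cite{Esc}}.
\item If $G$ retracts onto $O_m$ for some $m\ge3$, then it is clique divergent
\textup{\cite{Neu}}.
\end{enumerate}
\end{theo}

\subsection{Triangular Covers}

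A graph map $p\colon\tilde G\to G$ is a \df{triangular covering map} if it
restricts to an isomorphism between the subgraphs induced on $B(v,1)$ and
$B(p(v),1)$ for every vertex $v$. Equivalently, $\Cl(\tilde G)\to\Cl(G)$ is a
simplicial covering. Such a map sends the cliques through $v$ bijectively to the
cliques through $p(v)$. It is \df{universal} if $\pi_1(\tilde G)$ is trivial. In
this case its group of deck transformations is isomorphic to $\pi_1(G)$ and acts
freely and transitively on each fibre.

Automorphisms of a graph act on its cliques, and hence on all its iterates. We
use the same symbol for an automorphism and for those that it induces. Similarly,
$p$ induces maps $p_n\colon k^n\tilde G\to k^nG$ by taking images of cliques.

\begin{theo}[{\cite{LN,LPV09}; see also \cite[Section~4.2 and Lemma~A.2]{LW}}]
\label{thm:covers}
If $p\colon\tilde G\to G$ is a universal triangular covering map with deck
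transformation group $\Gamma$, then so is $p_n\colon k^n\tilde G\to k^nG$ for
every $n$. In particular, $\pi_1(k^nG)\cong\pi_1(G)$.
\end{theo}

\subsection{Helly Graphs}

The passage from cliques to balls is provided by the local-to-global theorem of
Chalopin, Chepoi, Hirai, and Osajda.

\begin{theo}[{\cite[Chapter~3]{CCHO}; see also \cite{CCGHO}}]\label{thm:CCHO}
A graph $X$ is Helly if and only if it is clique-Helly and $\pi_1(X)$ is trivial.
If $X$ is Helly and $\Cl(X)$ is finite-dimensional, then $\Cl(X)$ is
contractible.
\end{theo}

\section{Proof of Theorem A}\label{sec:A}

Throughout this section, $H$ is a finite graph. A vertex of $k^2H$ is a maximal
family of pairwise intersecting cliques of $H$, and two such families satisfy
$T\simeq T'$ if and only if they have a clique in common. For $v\in V(H)$, the
\df{star} $v^*$ is the family of all cliques through $v$. Its members intersect
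pairwise, but it need not be maximal with this property.

\begin{defi}
A \df{star map} of $H$ is a map $\eta\colon V(H)\to V(k^2H)$ with
$v^*\subseteq\eta(v)$ for all $v\in V(H)$.
\end{defi}

Stars have been used since \cite{Esc}. What matters for us is part (ii) of the
next lemma: after a star map has been applied, the vertices in a family of
pairwise intersecting cliques acquire a common neighbour.

\begin{lem}\label{lem:star}
Let $\eta$ and $\eta'$ be star maps of $H$.
\begin{enumerate}
\item If $u\simeq v$, then $\eta(u)\simeq\eta'(v)$. In particular, $\eta$ is a
graph map.
\item If $v\in Q\in T$ with $T\in V(k^2H)$, then $\eta(v)\simeq T$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), any clique containing $u$ and $v$ belongs to both $\eta(u)$ and
$\eta'(v)$. For (ii), the clique $Q$ belongs to both $\eta(v)$ and $T$.
\end{proof}

\begin{lem}\label{lem:starpi}
Some star map of $H$ induces an isomorphism $\pi_1(H)\to\pi_1(k^2H)$.
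\end{lem}

\begin{proof}
Let $p\colon\tilde H\to H$ be the universal triangular covering map and let
$\Gamma$ be its deck transformation group. For one vertex $v$ in each
$\Gamma$-orbit, choose a vertex $\tilde\eta(v)\supseteq v^*$ of $k^2\tilde H$,
and put $\tilde\eta(\gamma v)\coloneqq\gamma\tilde\eta(v)$ for $\gamma\in\Gamma$.
This is well defined because $\Gamma$ acts freely on $V(\tilde H)$. The map
$\tilde\eta$ is $\Gamma$-equivariant and satisfies $v^*\subseteq\tilde\eta(v)$
for all $v$, so it is a graph map by the argument of Lemma~\ref{lem:star}\,(i).

By equivariance, the rule $\eta(p(v))\coloneqq p_2(\tilde\eta(v))$ defines a map
$\eta\colon V(H)\to V(k^2H)$. Every clique through $p(v)$ is the image of a
clique through $v$, and hence $\eta$ is a star map. By Theorem~\ref{thm:covers},
$\tilde\eta$ is a lift of $\eta$ to the universal covers, and the homomorphism
that it induces between their deck transformation groups is the identity of
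$\Gamma$. Thus $\eta$ induces an isomorphism of fundamental groups.
\end{proof}

Now suppose that $H$ lies on a cycle of the dynamics. After doubling the period,
we have an isomorphism $\theta\colon k^{2r}H\to H$ for some $r\ge1$. For
$0\le i<r$, let $\eta_i$ be a star map of $k^{2i}H$ as in Lemma~\ref{lem:starpi},
and consider the graph map
\begin{equation}\label{eq:phi}
\varphi\coloneqq\theta\circ\eta_{r-1}\circ\cdots\circ\eta_0\colon H\to H.
\end{equation}
Every self-map of a finite set has an idempotent power. We fix $N\ge1$ such that
$e\coloneqq\varphi^N$ satisfies $e\circ e=e$, and we let $R$ be the subgraph of
$H$ induced on the image of $e$. Then $R$ is connected and $e$ is a retraction of
$H$ onto $R$.

\begin{lem}\label{lem:retract}
The graph $R$ is clique-Helly, and its inclusion induces an isomorphism
$\pi_1(R)\to\pi_1(H)$.
\end{lem}

\begin{proof}
Choose a base point in $R$. The homomorphism $\pi_1(R)\to\pi_1(H)$ is injective
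since $R$ is a retract. Each factor in \eqref{eq:phi} induces an isomorphism of
fundamental groups, and therefore so does $e\colon H\to H$. As $e$ factors
through $R$, the homomorphism $\pi_1(R)\to\pi_1(H)$ is also surjective.

The first map applied in $e=e\circ\varphi^N$ is $\eta_0$, and the last one has
its image in $R$. We can therefore write
\[
e=\psi\circ\eta_0\qquad\text{with a graph map }\psi\colon k^2H\to R.
\]
Let $Q_1,\ldots,Q_s$ be pairwise intersecting cliques of $R$. Extend each $Q_i$
to a clique $\hat Q_i$ of $H$. These cliques still intersect pairwise, so they
all belong to some $T\in V(k^2H)$. For every $i$ and every $v\in Q_i$,
Lemma~\ref{lem:star}\,(ii) gives $T\simeq\eta_0(v)$, and thus
\[
\psi(T)\simeq\psi(\eta_0(v))=e(v)=v.
\]
Since $\psi(T)$ is a vertex of $R$ and $Q_i$ is a clique of $R$, it follows that
$\psi(T)\in Q_i$. Hence $\psi(T)$ is a common vertex of $Q_1,\ldots,Q_s$.
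\end{proof}

If $G$ is clique convergent, then $H=k^nG$ lies on a cycle of the dynamics for
all large $n$. Lemma~\ref{lem:retract} and Theorem~\ref{thm:covers} now give our
first main result.

\begin{theoA}[Structure theorem for clique convergent graphs]
Let $G$ be a finite clique convergent graph. For all sufficiently large $n$, the
graph $k^nG$ retracts onto a clique-Helly graph $R$ whose inclusion induces an
isomorphism $\pi_1(R)\to\pi_1(k^nG)$. In particular, $\pi_1(R)\cong\pi_1(G)$.
\end{theoA}

\section{Proof of Theorem B}\label{sec:B}

By Theorem~A and Theorem~\ref{thm:classical}\,(i), finite clique convergent
graphs and finite clique-Helly graphs have the same fundamental groups. To
identify the latter, we use that the clique-Helly property is invariant under
covers. This is known (see, e.g., \cite{LW25}), and we include the short proof.

\begin{lem}\label{lem:hellycover}
Let $p\colon\tilde G\to G$ be a triangular covering map. Then $\tilde G$ is
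clique-Helly if and only if $G$ is.
\end{lem}

\begin{proof}
Let $G$ be clique-Helly and let $(Q_i)$ be pairwise intersecting cliques of
$\tilde G$. The cliques $p(Q_i)$ have a common vertex $z$. Let $z_i$ be its
preimage in $Q_i$. For $x\in Q_i\cap Q_j$, both $z_i$ and $z_j$ lie in $B(x,1)$,
where $p$ is injective. Hence all $z_i$ coincide.

Conversely, let $\tilde G$ be clique-Helly and let $(Q_i)$ be pairwise
intersecting cliques of $G$. Lift one of them, say $Q_0$, to a clique
$\tilde Q_0$. For each $i$, choose $x_i\in\tilde Q_0$ with $p(x_i)\in Q_i$, and
let $\tilde Q_i$ be the lift of $Q_i$ through $x_i$. Given $i$ and $j$, let
$z\in\tilde Q_i$ lie over a vertex of $Q_i\cap Q_j$. Then $z,x_j\in B(x_i,1)$ and
$p(z)\simeq p(x_j)$, so $z\simeq x_j$. Thus $z$ is the unique preimage of $p(z)$
in $B(x_j,1)$, which means that $z\in\tilde Q_j$. The cliques $\tilde Q_i$
therefore intersect pairwise. They have a common vertex, and its image lies in
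every $Q_i$.
\end{proof}

Recall that a connected complex is \df{aspherical} if its universal cover is
contractible.

\begin{lem}\label{lem:necessary}
If $R$ is a finite clique-Helly graph, then $\Cl(R)$ is aspherical and $\pi_1(R)$
is a torsion-free Helly group.
\end{lem}

\begin{proof}
The universal triangular cover $\tilde R$ is clique-Helly by
Lemma~\ref{lem:hellycover}. By Theorem~\ref{thm:CCHO}, it is Helly and
$\Cl(\tilde R)$ is contractible. The group $\pi_1(R)$ acts on $\tilde R$ freely
and with finitely many vertex orbits, so it is a Helly group. It is torsion-free
because it is the fundamental group of a finite-dimensional aspherical complex
\cite[Proposition~2.45]{Hat}.
\end{proof}

For the converse, we would like to divide a Helly graph by the given group. The
quotient map is a triangular covering map only if the group moves vertices far
enough, and this can be arranged by subdividing.

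\begin{lem}\label{lem:displacement}
Every torsion-free Helly group $\Gamma$ acts on a locally finite Helly graph $Y$
with finitely many vertex orbits in such a way that $\dist_Y(y,\gamma y)\ge4$ for
all $y\in V(Y)$ and all $\gamma\in\Gamma\setminus\{1\}$.
\end{lem}

The proof is given in Appendix~\ref{app}.

\begin{lem}\label{lem:sufficient}
Every torsion-free Helly group $\Gamma$ is the fundamental group of a finite
clique-Helly graph.
\end{lem}

\begin{proof}
Let $Y$ be as in Lemma~\ref{lem:displacement}. Let $G\coloneqq Y/\Gamma$ be the
finite graph whose vertices are the orbits, two of them being adjacent if they
have adjacent representatives. The quotient map sends $B(y,1)$ onto
$B(\Gamma y,1)$. If $u,v\in B(y,1)$ and $u\simeq\gamma v$, then
$\dist_Y(v,\gamma v)\le3$, and so $\gamma=1$. Hence the quotient map is injective
on $B(y,1)$ and creates no new adjacencies there, that is, it is a triangular
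covering map. By Theorem~\ref{thm:CCHO}, $Y$ is clique-Helly and $\pi_1(Y)$ is
trivial. Thus $\pi_1(G)\cong\Gamma$, and $G$ is clique-Helly by
Lemma~\ref{lem:hellycover}.
\end{proof}

Theorem~A and Lemma~\ref{lem:necessary} yield one direction of the
characterisation. Lemma~\ref{lem:sufficient} and
Theorem~\ref{thm:classical}\,(i) yield the other.

\begin{theoB}[Characterisation theorem for fundamental groups]
A group is the fundamental group of a finite clique convergent graph if and only
if it is a torsion-free Helly group.
\end{theoB}

\section{Proof of Theorem C}\label{sec:C}

The proof plays two known facts against each other. The first one is that
coaffinations survive the clique operator (see \cite{LNP06,LNP09}).

\begin{lem}\label{lem:coaff}
A coaffination $\sigma$ of $G$ induces a coaffination of $k^nG$ for every $n$.
\end{lem}

\begin{proof}
It suffices to treat $n=1$. If $Q$ is a clique and $\sigma v\in Q\cap\sigma Q$,
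then $Q$ contains both $v$ and $\sigma v$, which is impossible.
\end{proof}

The second one is a form of Quilliot's fixed clique theorem \cite{Qui}.

\begin{lem}\label{lem:fixed}
If $R$ is a finite Helly graph and $\tau\colon R\to R$ is a graph map, then there
is a non-empty complete set $C$ with $\tau(C)=C$.
\end{lem}

\begin{proof}
Consider the non-empty intersections of balls $A$ that satisfy
$\tau(A)\subseteq A$. The set $V(R)$ is one of them, so we can choose a minimal
such $A$. Let $C\neq\varnothing$ be the set of periodic points of $\tau$ in $A$.
Then $\tau(C)=C$. Suppose that $C$ has diameter $D\ge2$ in $R$, and put
\[
A'\coloneqq A\cap\bigcap_{v\in C}B\big(v,\lceil D/2\rceil\big).
\]
The new balls intersect pairwise, and their centres lie in all the balls that
define $A$. Since $R$ is Helly, $A'$ is non-empty. As $\tau$ does not increase
distances and $\tau(C)=C$, we have $\tau(A')\subseteq A'$. But
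$\lceil D/2\rceil<D$, so two vertices of $C$ at distance $D$ do not belong to
$A'$. This contradicts the minimality of $A$. Hence $C$ is complete.
\end{proof}

The retract of Section~\ref{sec:A} depends on choices, so it need not be
invariant under a coaffination. A weaker property is enough. Call two graph maps
$f,f'\colon G\to H$ \df{close} if $f(u)\simeq f'(v)$ whenever $u\simeq v$. If
$f,f'$ are close and $g,g'$ are close, then so are $g\circ f$ and $g'\circ f'$:
\begin{equation}\label{eq:close}
u\simeq v\ \Longrightarrow\ f(u)\simeq f'(v)\ \Longrightarrow\
g(f(u))\simeq g'(f'(v)).
\end{equation}
In particular, closeness does not deteriorate in long compositions.

\begin{lem}\label{lem:almost}
Let $\sigma$ be an automorphism of a finite clique convergent graph $G$. Then
some iterate $H$ of $G$ has a retraction $e$ onto a clique-Helly graph $R$ with
$\pi_1(R)\cong\pi_1(G)$ such that
\begin{equation}\label{eq:almost}
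e(\sigma u)\simeq\sigma e(v)\qquad\text{for all }u,v\in V(H)\text{ with }
u\simeq v.
\end{equation}
\end{lem}

\begin{proof}
The graphs $k^{2n}G$ have bounded order, so the pairs $(k^{2n}G,\sigma)$ fall
into finitely many isomorphism classes. We therefore find an iterate $H$ and an
isomorphism $\theta\colon k^{2r}H\to H$, with $r\ge1$, that commutes with
$\sigma$. Use this $\theta$ in \eqref{eq:phi} to define $\varphi$, $e$, and $R$.
By Lemma~\ref{lem:retract} and Theorem~\ref{thm:covers}, only \eqref{eq:almost}
remains to be shown.

The conjugate $\sigma\eta_i\sigma^{-1}$ of a star map is a star map, and hence it
is close to $\eta_i$ by Lemma~\ref{lem:star}\,(i). The map
$\sigma\theta\sigma^{-1}=\theta$ is close to itself. Applying \eqref{eq:close} to
the factors of $e=\varphi^N$, we find that $e$ and $\sigma e\sigma^{-1}$ are
close as maps $H\to H$. Evaluating them at $\sigma u\simeq\sigma v$ gives
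\eqref{eq:almost}.
\end{proof}

\begin{theoC}[Divergence theorem for graphs with a coaffination]
A finite graph that has a finite fundamental group and a coaffination is clique
divergent.
\end{theoC}

\begin{proof}
Let $G$ be such a graph, with coaffination $\sigma$, and suppose that it is
clique convergent. By Theorem~B, the finite group $\pi_1(G)$ is trivial. Let $H$,
$e$, and $R$ be as in Lemma~\ref{lem:almost}. Then $R$ is Helly by
Theorem~\ref{thm:CCHO}. Apply Lemma~\ref{lem:fixed} to the graph map
$\tau\colon R\to R$, $u\mapsto e(\sigma u)$, and let $C$ be the resulting
complete set. Choose $u\in C$ and put $v\coloneqq\tau(u)\in C$. Then $u\simeq v$
and $e(v)=v$, so \eqref{eq:almost} gives
\[
v=e(\sigma u)\simeq\sigma e(v)=\sigma v.
\]
Thus $\sigma$ is not a coaffination of $H$, contradicting Lemma~\ref{lem:coaff}.
\end{proof}

\begin{cor}\label{cor:symmetric}
The following finite graphs are clique divergent:
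\begin{enumerate}
\item flag triangulations of the $d$-sphere, $d\ge2$, that are \df{centrally
symmetric}, that is, have a simplicial involution without fixed points;
\item non-complete Cayley graphs of abelian groups whose clique complex has a
finite fundamental group;
\item joins of two graphs with coaffinations, one of which is allowed to be
disconnected.
\end{enumerate}
\end{cor}

\begin{proof}
In (i), the involution $\sigma$ is a coaffination: if $v\simeq\sigma v$, it would
fix the barycentre of the simplex $\{v,\sigma v\}$. In (ii), translation by a
non-zero element outside the connection set is a coaffination. In (iii), the two
coaffinations combine to one of the join, and the join of a connected complex
with a non-empty complex is simply connected.
\end{proof}

Part (iii) is the divergence statement from \cite{LNP09} that was mentioned in
the introduction.

\section{Triangulated Manifolds}\label{sec:manifolds}

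We now turn to \cite[Question~5.2]{LW}. Through Theorem~B, every known property
of Helly groups becomes a criterion for divergence. We list some that are
relevant to manifolds.

\begin{cor}\label{cor:manifolds}
Let $M$ be a compact connected $d$-manifold. Every flag triangulation of $M$ is
clique divergent if one of the following holds:
\begin{enumerate}
\item $\pi_1(M)$ has a non-trivial element of finite order;
\item $\pi_1(M)$ is not biautomatic, for example because it satisfies no
quadratic isoperimetric inequality;
\item $\pi_1(M)$ has a polycyclic subgroup that is not virtually abelian;
\item $M$ is closed and flat, and its holonomy group is not conjugate in
$\mathrm{GL}_d(\R)$ to a group of signed permutation matrices.
\end{enumerate}
\end{cor}

\begin{proof}
In each case, $\pi_1(M)$ is not a torsion-free Helly group. This is clear for
(i). Helly groups are biautomatic \cite[Theorem~1.5]{CCGHO}, which gives (ii).
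Polycyclic subgroups of biautomatic groups are virtually abelian \cite{GS}, which
gives (iii). By a theorem of Hoda \cite{Hod}, the point group of a virtually
abelian Helly group is conjugate to a group of linear isometries of the supremum
norm, which gives (iv).
\end{proof}

Case (i) applies to every spherical space form other than the sphere, and to
connected sums with such a summand in dimension $d\ge3$. Case (iii) applies to
all closed nilmanifolds other than tori and to all closed Sol 3-manifolds. An
example for (iv) is the flat 3-manifold whose holonomy is generated by a rotation
through $\pi/3$. This rotation has trace $2$, and no signed $3\times3$
permutation matrix does.

For aspherical manifolds, no further obstruction can be extracted from the
homotopy type.

\begin{cor}\label{cor:aspherical}
A closed aspherical manifold $M$ is homotopy equivalent to the clique complex of
a finite clique convergent graph if and only if $\pi_1(M)$ is a Helly group.
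\end{cor}

\begin{proof}
Necessity is part of Theorem~B. For sufficiency, note that $\pi_1(M)$ is
torsion-free. By Lemmas~\ref{lem:sufficient} and~\ref{lem:necessary}, it is the
fundamental group of a finite clique-Helly graph $G$ with $\Cl(G)$ aspherical.
This graph is clique convergent, and $\Cl(G)$ is homotopy equivalent to $M$.
\end{proof}

Finally, no manifold of dimension at least three forces convergence. The
construction below is in the spirit of the contractible examples of Larri\'on,
Piza\~na, and Villarroel-Flores \cite{LPV08}.

\begin{prop}\label{prop:subdivision}
Every finite connected simplicial complex of dimension at least three has a flag
subdivision that is clique divergent.
\end{prop}

\begin{proof}
Place a small convex octahedron inside a 3-simplex, and subdivide the complex so
that the boundary $O$ of this octahedron becomes a subcomplex. Label the vertices
of $O$ by $x_{ij}=x_{ji}$, for distinct $i,j\in\{1,2,3,4\}$, so that two of them
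are adjacent if and only if they share an index. The eight triangles of $O$ are
\[
F_i\coloneqq\{x_{ij}\mid j\neq i\}\qquad\text{and}\qquad
F_i'\coloneqq V(O)\setminus F_i .
\]
Any two of them intersect, except for the pairs $F_i,F_i'$.

Subdivide barycentrically all simplices that do not belong to $O$, and call the
result $K$. In $K$, every simplex meets $V(O)$ in a face of $O$ or not at all.
Subdivide $K$ once more in the same way, and let $G$ be the 1-skeleton of the
result. Its vertices are those of $O$ and the barycentres $b_s$ of the simplices
$s\in K\setminus O$. The neighbours of $b_s$ in $O$ are the vertices of
$s\cap V(O)$, and $b_s\simeq b_t$ if and only if $s\subseteq t$ or
$t\subseteq s$. A complete set of $G$ thus consists of the barycentres of a chain
of simplices together with a face of $O$ contained in all of them, where either
part may be empty. Hence the subdivision is flag.

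\textit{Claim.} Every clique $Z$ of $G$ either contains some $F_i$ or, for some
$i$, is disjoint from all cliques that contain $F_i$.

Suppose that for each $i$ there is a vertex $z_i\in Z$ in a clique containing
$F_i$. Then either $z_i\in F_i$, or $z_i=b_s$ with $s\cap V(O)=F_i$. We
distinguish two cases.

\underline{Case 1:} some $z_i$ is a barycentre. For $j\neq i$, neither of $F_i$
and $F_j$ contains the other, so $z_j\simeq z_i$ cannot be a barycentre.
Therefore $z_j\in F_j$, and being a neighbour of $z_i$, it also lies in $F_i$.
Thus $z_j=x_{ij}$ for all $j\neq i$, and $F_i\subseteq Z$.

\underline{Case 2:} $z_i\in F_i$ for all $i$. The complete set $Z\cap V(O)$ lies
in a triangle of $O$, and this cannot be any $F_j'$. So it lies in some $F_i$.
Again $z_j=x_{ij}$ for all $j\neq i$, and $F_i\subseteq Z$. This proves the
claim.

Choose cliques $Q_i\supseteq F_i$ and $Q_i'\supseteq F_i'$, and note that no
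clique contains two triangles of $O$. For a clique $Z$, put
$\rho(Z)\coloneqq Q_i$ if $F_i\subseteq Z$. If $Z$ contains no $F_i$, put
$\rho(Z)\coloneqq Q_i'$, where $i$ is an index provided by the claim. For
$Z=Q_i'$ this index must be $i$, because $Q_i'$ meets $Q_j$ for all $j\neq i$. It
follows that $Q_i\cap Q_i'=\varnothing$, so the eight chosen cliques induce a
copy of $O_4$ in $kG$, and $\rho$ fixes each of them. If $\rho(Z)=Q_i$ and
$\rho(Z')=Q_i'$, then $Z$ and $Z'$ are disjoint by construction. Hence $\rho$ is
a retraction of $kG$ onto $O_4$. By Theorem~\ref{thm:classical}\,(ii), $kG$ is
clique divergent, and so is $G$.
\end{proof}

\section{Conclusion and Further Questions}\label{sec:conclusion}

We have shown that the dynamics of every finite clique convergent graph leads to
a graph with a clique-Helly retract of the same fundamental group (Theorem~A).
From this we determined which fundamental groups force divergence (Theorem~B),
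and we found that a coaffination forces it whenever the fundamental group is
finite (Theorem~C). Limbach \& Winter interpret their results on surfaces in
terms of curvature \cite[Section~5]{LW}. Theorem~B gives such an interpretation a
precise meaning for all finite graphs: convergence requires a fundamental group
that is non-positively curved in the sense of Helly graphs.

Our method has a clear limit. If $G$ is simply connected, the retract in
Theorem~A may be a single vertex, and without a coaffination we have no way to
turn this into a contradiction. In particular, we cannot decide whether all flag
triangulations of the 2-sphere diverge, nor whether all those of the disc
converge \cite[Conjectures~5.1 and~5.3]{LW}. A positive answer to the following
question would settle the first of these problems.

\begin{quest}
Is $\pi_2(\Cl(G))$ trivial for every finite clique convergent graph $G$?
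\end{quest}

Theorem~A also leaves open how much of a graph on the cycle lies outside its
retract. The simplest instance is the following.

\begin{quest}
If $H$ is finite and simply connected and $k^rH\cong H$ for some $r\ge1$, must
$H$ be a single vertex?
\end{quest}

Lastly, the graphs of Corollary~\ref{cor:aspherical} have the homotopy type of
the manifold, but they need not triangulate it. For surfaces of negative Euler
characteristic, convergent triangulations do exist \cite{LNP03}.

\begin{quest}
Does every closed hyperbolic manifold have a clique convergent flag
triangulation?
\end{quest}

\appendix

\section{Subdividing a Helly Graph}\label{app}

In this appendix, we prove Lemma~\ref{lem:displacement}. The graph $Y$ is the
integer version of Isbell's injective hull \cite{Isb,CCGHO}, applied to a
rescaled metric. Subdivisions of this kind were studied by Haettel \cite{Hae}. We
give direct proofs of the properties that we need.

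Let the torsion-free group $\Gamma$ act on a locally finite Helly graph $X$ with
finite vertex stabilisers and finitely many vertex orbits. The stabilisers are
then trivial. Write $d$ for the distance in $X$, let $b$ be the largest size of a
ball of radius four in $X$, and put $m\coloneqq3b$.

A function $f\colon V(X)\to\N_0$ is \df{admissible} if
\[
f(x)+f(y)\ge m\,d(x,y)\qquad\text{for all }x,y\in V(X),
\]
and it is \df{extremal} if it is pointwise minimal among admissible functions.
The functions $m\,d(x,\cdot)$ are admissible. Every admissible function lies
above an extremal one: enumerate $V(X)$ and lower the values one after another as
far as admissibility allows. Since no value of an extremal function $f$ can be
lowered, we have
\begin{equation}\label{eq:tight}
f(x)=\max_{y\in V(X)}\big(m\,d(x,y)-f(y)\big),
\end{equation}
where the maximum is attained at $y=x$ if $f(x)=0$. With the triangle inequality,
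this implies
\begin{equation}\label{eq:lip}
f(x)\le f(u)+m\,d(u,x)\qquad\text{for all }u,x\in V(X).
\end{equation}
For extremal $f$ and $g$, put $\|f-g\|\coloneqq\sup_x|f(x)-g(x)|$. By
\eqref{eq:lip} and admissibility, this is at most $f(u)+g(u)$ for any $u$, and
hence finite. Let $Y$ be the graph on the extremal functions in which $f$ and $g$
are adjacent if $\|f-g\|=1$. The group $\Gamma$ acts on $Y$ by
$(\gamma f)(x)\coloneqq f(\gamma^{-1}x)$.

\begin{lem}\label{lem:hull}
The graph $Y$ is connected, $\dist_Y(f,g)=\|f-g\|$, and $Y$ is Helly.
\end{lem}

\begin{proof}
Consider a non-empty family of extremal functions $f_i$ and radii $r_i\in\N_0$
with $\|f_i-f_j\|\le r_i+r_j$ for all $i,j$. We show that there is an extremal
$f$ with $\|f-f_i\|\le r_i$ for all $i$. The function $\min_i(f_i+r_i)$ is
admissible, because
\[
f_i(x)+r_i+f_j(y)+r_j\ge f_i(x)+f_i(y)\ge m\,d(x,y).
\]
Let $f$ be an extremal function below it, so that $f\le f_i+r_i$ for all $i$.
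Inserting this into \eqref{eq:tight} gives $f\ge f_i-r_i$, as required.

Applied to two distinct functions $f,g$ with radii $1$ and $\|f-g\|-1$, this
shows by induction that $\dist_Y(f,g)\le\|f-g\|$. The reverse inequality is
clear. The statement of the first paragraph is then the Helly property for the
balls of $Y$.
\end{proof}

For extremal $f$, let $S(f)\coloneqq\{u\in V(X)\mid f(u)<2m\}$. By admissibility,
this set has diameter at most three.

\begin{lem}\label{lem:support}
The set $S(f)$ is non-empty, and
$f(x)=\min_{u\in S(f)}\big(f(u)+m\,d(u,x)\big)$ for all $x\in V(X)$.
\end{lem}

\begin{proof}
In view of \eqref{eq:lip}, it suffices to find $u\in S(f)$ with
$f(u)+m\,d(u,x)\le f(x)$. Write $f(x)=qm+t$ with $0\le t<m$. If $q\le1$, take
$u=x$. Otherwise, consider the ball $B(x,q-1)$ together with the balls $B(y,r_y)$
for $y\in V(X)$, where
\[
r_y\coloneqq\lfloor(f(y)+t)/m\rfloor+1 .
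\]
These intersect pairwise, since $r_y+r_{y'}>(f(y)+f(y'))/m\ge d(y,y')$ and
\[
q-1+r_y=\lfloor(f(x)+f(y))/m\rfloor\ge d(x,y).
\]
As $X$ is Helly, they have a common vertex $u$. It satisfies
$m\,d(u,y)-f(y)\le t+m$ for all $y$, so $f(u)\le t+m<2m$ by \eqref{eq:tight}.
Moreover, $f(u)+m\,d(u,x)\le t+m+(q-1)m=f(x)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:displacement}]
By Lemma~\ref{lem:hull}, $Y$ is a Helly graph. By Lemma~\ref{lem:support}, an
extremal function $f$ is determined by the set $S(f)$ and its values on this set.
Hence, for each $u\in V(X)$, only finitely many $f$ satisfy $u\in S(f)$. Since
$S(\gamma f)=\gamma S(f)$ and $\Gamma$ has finitely many orbits on $V(X)$, it has
finitely many orbits on $V(Y)$.

Fix $f\in V(Y)$ and $u\in S(f)$. If $g$ is a neighbour of $f$, then $g(u)\le2m$,
and so $S(g)\subseteq B(u,3)$ by admissibility. This leaves finitely many
possibilities for $g$, and thus $Y$ is locally finite.

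Finally, suppose that $\dist_Y(f,\gamma f)\le3$. For $0\le j\le b$ we then have
$\|\gamma^jf-f\|\le3b=m$, and therefore
\[
m\,d(u,\gamma^{-j}u)\le f(u)+f(\gamma^{-j}u)=f(u)+(\gamma^jf)(u)\le2f(u)+m<5m.
\]
So the $b+1$ vertices $\gamma^{-j}u$ lie in $B(u,4)$, and two of them coincide.
As $\Gamma$ acts freely on $V(X)$, the element $\gamma$ has finite order. Since
$\Gamma$ is torsion-free, $\gamma=1$.
\end{proof}

\end{document}
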